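\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{The motivic Poincar\'e series of quasi-ordinary hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denef and Loeser computed the geometric and arithmetic Poincar\'e
series of a plane branch. Rond, and Cobo Pablos and Gonz\'alez
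P\'erez, studied the problem for irreducible quasi-ordinary
hypersurfaces. We compute both series for every reduced
quasi-ordinary hypersurface germ, in terms of the contact exponents
of its roots. In the tame case the computation also gives the
Serre--Oesterl\'e series, including over local fields of positive
characteristic. We deduce that the two motivic series of an
irreducible germ agree exactly for the germs $Y^n=X_1\cdots X_c$
with $c\leq n$. The arithmetic series is a complete topological
invariant of plane branches; we show that it is no longer complete
for surfaces.
\end{abstract}

\maketitle

\section{Introduction}
In this paper, $k$ is an algebraically closed field of
characteristic zero.

Consider a system of polynomial equations over a complete discrete
valuation ring with uniformizer $t$ and finite residue field. Some
of its solutions modulo $t^{s+1}$ are reductions of exact solutions,
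and the Serre--Oesterl\'e series is the generating series of their
numbers. Denef \cite{Denef} proved that it is rational when the ring
has characteristic zero. His proof rests on quantifier elimination
and does not say what the series looks like for a given singularity.
In positive characteristic we know of no general rationality
theorem.

Denef and Loeser introduced two motivic versions of this series, and
proved that they are rational \cite{DLinvent}\cite{DL}. The
geometric Poincar\'e series $P_{geom}(T)$ of a germ over $k$ records
the classes of the sets of truncated arcs. The arithmetic Poincar\'e
series $P_{arith}(T)$ also takes into account whether a jet lifts to
an arc over its own field of definition, and it is this series that
specializes to the $p$-adic one. Both have been computed for plane
branches \cite{DL}, for normal toric surfaces
\cite{LejReg}\cite{Nic}, for varieties with an embedded resolution
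of a special kind \cite{Nic2}, and for affine toric varieties
\cite{CGtoric}\cite{CGarith}. For a plane branch, $P_{geom}$ only
sees the multiplicity, whereas $P_{arith}$ is equivalent to the
Puiseux pairs.

The natural analogues of plane curves in higher dimension are the
quasi-ordinary hypersurfaces. For an irreducible germ, Rond
\cite{Rond} described the truncated arcs by means of the
characteristic exponents, obtained inductive expressions for the
motivic series, and summed them when all coordinates of the
exponents are at least one. Cobo Pablos and Gonz\'alez P\'erez
\cite{CGqo} determined the geometric series of every irreducible
germ in terms of logarithmic Jacobian ideals. As far as we know, the
problem of computing the two series for an arbitrary quasi-ordinary
hypersurface has remained open. It does not reduce to the
irreducible case, since a jet may lift to several components, and
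over a different field for each of them.

We solve this problem, with no restriction on the dimension, the
exponents or the number of components. Following Lejeune-Jalabert
and Reguera \cite{LejReg}, we split a point of a torus over a valued
field into an order vector and an angular component. Rationality
conditions then become Kummer conditions on the angular component,
as in \cite{DL} for curves, in Nicaise's example of a toric
threefold with $P_{geom}\neq P_{arith}$ \cite[Section 4]{Nic}, and
in \cite{CGarith}. Our main step is to show that, once the first $d$
coordinates of a jet in $(d+1)$-space are fixed, the admissible
values of the last one lie on explicit, pairwise disjoint balls and
spheres.

The paper is organized as follows. Section \ref{series} recalls the
definitions of the series and computes the class of a Kummer
condition. Section \ref{qo} describes the arcs on a quasi-ordinary
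hypersurface, and Section \ref{jets} their truncations (Proposition
\ref{partition}). In Section \ref{comput}, we obtain the formula for
both series (Theorem \ref{main}) and a set of candidate poles
(Corollary \ref{poles}). We then specialize to irreducible germs
(Corollary \ref{irred}) and to local fields (Corollary \ref{padic}).
Section \ref{compare} lists the irreducible germs for which the two
series agree (Theorem \ref{equal}). In Section \ref{counter}, we
give two surface germs with the same series and different
topological types (Proposition \ref{example}).

\section{Motivic Poincar\'e series}\label{series}
Let $S$ be the formal hypersurface germ defined by a series
$f\in k[[X_1,\ldots,X_d,Y]]$ without constant term. For a field
$K\supset k$, a $K$-arc on $S$ is a zero of $f$ in
$(tK[[t]])^{d+1}$. We write $\JJ_s(K)\subset K^{(d+1)s}$ for the set
of reductions of $K$-arcs modulo $t^{s+1}$. If $f$ is a polynomial,
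Greenberg's theorem \cite{Gr} provides a ring formula $\varphi_s$
over $k$ which defines $\JJ_s(K)$ for all $K$. For the formal germs
that we consider, such a formula will be constructed in the proof of
Theorem \ref{main}. In particular $\JJ_s(k)$ is constructible, and
has a class in the Grothendieck ring $K_0(Var_k)$. The two series
are
\[P_{geom}(T)=\sum_{s\geq 0}[\JJ_s(k)]\,T^s,\qquad
P_{arith}(T)=\sum_{s\geq 0}\chi_c(\varphi_s)\,T^s.\]
They depend only on the isomorphism class of $S$.

Here $\chi_c$ is the invariant of Denef and Loeser. It takes values
in $K_0^{mot}(Var_k)\otimes\Q$, where $K_0^{mot}(Var_k)$ is the
image of $K_0(Var_k)$ in the Grothendieck ring of Chow motives. We
compare the two series in this ring, and write $\LL$ for the class
of the affine line. The Poincar\'e polynomial shows that $\Q[\LL]$
is a polynomial ring. We use the following properties of $\chi_c$
\cite[Theorem 2.1]{DLicm}, in which formulas are interpreted in the
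pseudo-finite fields containing $k$.

\begin{enumerate}
\item The map $\chi_c$ is additive on disjoint unions,
multiplicative on products, and invariant under bijections defined
by a formula. It sends a system of equations to the class of the
variety that it defines.
\item Let $V\to U$ be an unramified Galois cover of normal
irreducible affine varieties, with abelian group $G$. For a cyclic
subgroup $H$, let $\varphi_{V,U,H}$ define the points of $U$ with
decomposition group $H$. Then
\[\chi_c(\varphi_{V,U,H})=\frac{|H|}{|G|}\,
\chi_c(\varphi_{V,V/H,H}).\]
\end{enumerate}

A finite union of finite index subgroups of a lattice $N$ is the
inverse image of a subset of $N/eN$, for some $e\geq 1$. Its
\emph{density} in $N$ is the proportion of $N/eN$ that this subset
occupies. The empty union has density zero.

\begin{lemma}\label{kummer}
Let $\TT$ be a torus over $k$ with cocharacter lattice $N$ of rank
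$r$. Let $\TT_\alpha\to\TT$ be finitely many surjective morphisms of
tori, and let $\Lambda_\alpha\subset N$ be their images on
cocharacters. If $\varphi$ defines the union of the images of the
maps $\TT_\alpha(K)\to\TT(K)$, then
$\chi_c(\varphi)=\delta\,(\LL-1)^r$, where $\delta$ is the density
of $\bigcup_\alpha\Lambda_\alpha$ in $N$.
\end{lemma}

\begin{proof}
Choose $e$ such that $eN\subset\Lambda_\alpha$ for all $\alpha$. Let
$V\to\TT$ be the $e$-th power map of $\TT$, and identify its group
$G$ with $N/eN$. For $K\supset k$ pseudo-finite,
$K^\times/K^{\times e}$ is cyclic of order $e$. A generator
identifies $\TT(K)/\TT(K)^e$ with $N/eN$. A point lies in the image
of $\TT_\alpha(K)$ if and only if its class lies in
$\Lambda_\alpha/eN$, and by Kummer theory this class generates the
decomposition group of the point. So $\varphi$ is the disjoint union
of the $\varphi_{V,\TT,H}$, for the cyclic $H$ contained in some
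$\Lambda_\alpha/eN$.

Each $V/H$ is a torus of dimension $r$. Sorting its points by their
decomposition groups, we get from (2) that
\[|H|\,(\LL-1)^r=\sum_{H'\subset H}|H'|\,
\chi_c(\varphi_{V,V/H',H'})\]
for cyclic $H$. By induction on $|H|$, the term with $H'=H$ equals
$(\LL-1)^r$ times the number of generators of $H$. By (2) again,
$\chi_c(\varphi_{V,\TT,H})$ is this term divided by $|G|$. Summing
over $H$ gives the result.
\end{proof}

\section{Arcs on a quasi-ordinary hypersurface}\label{qo}
Put $X=(X_1,\ldots,X_d)$. The germ $S$ is \emph{quasi-ordinary} if
it is defined by a Weierstrass polynomial $f\in k[[X]][Y]$ whose
discriminant is a monomial times a unit. By the Abhyankar--Jung
theorem \cite{Ab}, the roots of $f$ lie in $k[[X^{1/n}]]$ for some
$n$. The difference of two distinct roots divides the discriminant,
so it is also a monomial times a unit.

We work in a setting which covers local fields as well. Let $\OO$ be
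a complete discrete valuation ring, with uniformizer $t$, valuation
$v$, fraction field $F$ and residue field $K$. We assume that the
characteristic of $K$ is zero or greater than $n$, and that $\OO$
contains a primitive $n$-th root of unity $\omega$. The group $\Z^d$
acts on $\OO[[X^{1/n}]]$ by
$a*X^\lambda=\omega^{n\pair a\lambda}X^\lambda$. We fix a nonempty
finite set $R\subset\OO[[X^{1/n}]]$ of series without constant term,
stable under this action, such that
\[\zeta-\zeta'=X^{\mu(\zeta,\zeta')}\cdot\mbox{unit}\qquad
\mbox{for all }\zeta\neq\zeta'\mbox{ in }R.\]
We call $R$ a \emph{system of roots}, and the $\mu(\zeta,\zeta')$
its \emph{contact exponents}. An \emph{arc} is a zero in
$(t\OO)^{d+1}$ of $f=\prod_{\zeta\in R}(Y-\zeta)\in\OO[[X]][Y]$. The
roots of a quasi-ordinary polynomial over $k$ form such a system
over $\OO=K[[t]]$, for every field $K\supset k$, and the orbits in
$R$ correspond to the irreducible components of $S$.

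We order exponents coordinatewise, write $\supp\lambda$ for the set
of indices of the nonzero coordinates of $\lambda$, and $|\lambda|$
for the sum of its coordinates. The \emph{characteristic exponents}
of $\zeta$ are its contact exponents with the other elements of its
orbit. The next lemma is classical over a field \cite{Lip}.

\begin{lemma}\label{lipman}
For fixed $\zeta\in R$, the exponents $\mu(\zeta,\zeta')$ are
totally ordered. Let $\lambda_1<\cdots<\lambda_g$ be the
characteristic exponents of $\zeta$, and put
$M_j=\Z^d+\Z\lambda_1+\cdots+\Z\lambda_j$. Then
$\lambda_j\notin M_{j-1}$, and the coefficient of $X^{\lambda_j}$ in
$\zeta$ is a unit. If an exponent $\gamma$ of $\zeta$ does not lie
in $M_j$, then $j<g$ and $\gamma\geq\lambda_{j+1}$.
\end{lemma}

\begin{proof}
If $\mu(\zeta,\zeta')$ and $\mu(\zeta,\zeta'')$ were incomparable,
both would be minimal exponents of $\zeta'-\zeta''$, which has a
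least exponent. Next, the exponents of $\zeta-a*\zeta$ are the
exponents $\gamma$ of $\zeta$ with $\pair a\gamma\notin\Z$. If there
are any, the least one is $\mu(\zeta,a*\zeta)$, and its coefficient
is a unit. Choosing $a$ such that this exponent is $\lambda_j$, we
see that $a$ is integral on $M_{j-1}$ and not on $\lambda_j$.
Finally, if $\gamma\notin M_j$, choose $a$ integral on $M_j$ and not
on $\gamma$. Then $\gamma\geq\mu(\zeta,a*\zeta)=\lambda_l$ for some
$l>j$.
\end{proof}

For $I\subset\{1,\ldots,d\}$, let $\zeta_I$ be obtained from $\zeta$
by putting $X_i=0$ for $i\notin I$. The set
$R_I=\{\zeta_I\mid\zeta\in R\}$ is a system of roots in the
variables $X_i$, $i\in I$. Indeed, for $\zeta\neq\zeta'$, we have
$\zeta_I\neq\zeta'_I$ exactly when
$\supp\mu(\zeta,\zeta')\subset I$, and then the contact exponent is
unchanged. In particular, the characteristic exponents of
$\xi=\zeta_I$ are those of $\zeta$ with support in $I$, say
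$\lambda_1,\ldots,\lambda_h$. We put
\[M_\xi=\Z^I+\Z\lambda_1+\cdots+\Z\lambda_h,\qquad
\TT_\xi=\Hom(M_\xi,\Gm),\]
and we let $N_\xi\subset\Z^I$ be the dual lattice of $M_\xi$. All
exponents of $\xi$ lie in $M_\xi$, and $N_\xi$ is the stabilizer of
$\xi$ in $\Z^I$.

Let $M$ be any lattice between $\Z^I$ and $\frac1n\Z^I$, with dual
$N$. We write a point $\tau\in\Hom(M,F^\times)$ as
$\gamma\mapsto\tau^\gamma$, and say that it lies above
$x(\tau)=(\tau^{e_i})_{i\in I}$, where the $e_i$ are the standard
basis vectors. Its \emph{order vector} $\nu\in N$ is given by
$\pair\nu\gamma=v(\tau^\gamma)$. Its \emph{angular component}
$\ac\tau\in\Hom(M,K^\times)$ is obtained by composing with
$\ac(z)=zt^{-v(z)}\bmod t$. The group $1+t\OO$ is uniquely
$n$-divisible, so the morphisms $M\to 1+t\OO$ correspond to the
elements $u\in(1+t\OO)^I$, by $u^\gamma=\prod u_i^{\gamma_i}$. This
has the following consequence.

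\begin{itemize}
\item[(*)] Let $x\in(F^\times)^I$ have order vector $\nu$. If
$\nu\notin N$, no point of $\Hom(M,F^\times)$ lies above $x$. If
$\nu\in N$, then $\ac$ is a bijection from the points above $x$ to
the points of $\Hom(M,K^\times)$ above $\ac x$.
\end{itemize}

If $\tau\in\TT_\xi(F)$ has an order vector with positive
coordinates, we can substitute $\tau^\gamma$ for $X^\gamma$ in
$\xi$, and obtain an element $\xi(\tau)$ of $t\OO$.

\begin{lemma}\label{arcs}
The arcs $(x,y)$ with $\{i\mid x_i\neq 0\}=I$ are exactly those
given by $(x_i)_{i\in I}=x(\tau)$ and $y=\xi(\tau)$, where
$\xi\in R_I$ and $\tau\in\TT_\xi(F)$ has positive order vector.
\end{lemma}

\begin{proof}
Choose $n$-th roots of the $x_i$, $i\in I$, in a finite Galois
extension $F'$ of $F$. They define a point
$\tilde\tau\in\Hom(\frac1n\Z^I,F'^\times)$. The roots of $f(x,Y)$
are the $\xi(\tilde\tau)$, $\xi\in R_I$, and these values are
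distinct. Any $\tau\in\TT_\xi(F)$ above $x$ is the restriction of
$\tilde\tau$ for a suitable choice of $n$-th roots, so it defines an
arc. Conversely, suppose that $y=\xi(\tilde\tau)$ lies in $F$. An
element $\sigma$ of the Galois group multiplies $\tilde\tau^\gamma$
by $\omega^{n\pair a\gamma}$, for some $a\in\Z^I$. Then
$y=\sigma(y)=(a*\xi)(\tilde\tau)$, so that $a\in N_\xi$. Hence the
restriction of $\tilde\tau$ to $M_\xi$ takes values in $F$.
\end{proof}

\section{The liftable jets}\label{jets}
In this section we fix $s\geq 0$, a subset $I$ of $\{1,\ldots,d\}$,
and $\nu\in\{1,\ldots,s\}^I$. A residue class $(x,y)$ modulo
$t^{s+1}$ is a \emph{jet of type} $(I,\nu)$ if $v(x_i)=\nu_i$ for
$i\in I$, and $x_i\equiv 0$ for $i\notin I$. It is \emph{liftable}
if it contains an arc. We call $\pair\nu\gamma$ the \emph{weight} of
$\gamma\in\Q^I$.

A jet determines $x_i$ only modulo $t^{s+1}$, and fractional powers
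of $x_i$ may be known less precisely than that. For $\xi\in R_I$
with characteristic exponents $\lambda_1,\ldots,\lambda_h$, the
precision that remains is
\begin{equation}\label{defm}
m(\xi)=\min\Bigl(\{s+1\}\cup\{\,s+1-\nu_i+\pair\nu{\lambda_j}\mid
1\leq j\leq h,\ i\in\supp\lambda_j\}\Bigr).
\end{equation}
We put $U=\prod_{i\in I}(1+t^{s+1-\nu_i}\OO)$. We will use Hensel's
lemma in this form: if a power series in $z$ has coefficients in
$\OO$ tending to zero, and reduces modulo $t$ to a nonzero scalar
multiple of $z$, then it maps $\OO$ onto $\OO$.

\begin{lemma}\label{ball}
Let $\tau\in\TT_\xi(F)$ have order vector $\nu$. Then
\[\{\xi(\tau u)\mid u\in U\}+t^{s+1}\OO=\xi(\tau)+t^{m(\xi)}\OO.\]
\end{lemma}

\begin{proof}
Put $m=m(\xi)$. For an exponent $\gamma$ of $\xi$, the valuation of
$(\tau u)^\gamma-\tau^\gamma$ is at least the minimum of the numbers
$s+1-\nu_i+\pair\nu\gamma$, $i\in\supp\gamma$. If $\gamma_i\geq 1$,
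this number is at least $s+1$. If $0<\gamma_i<1$, take $j$ minimal
with $\gamma\in M_j$. Then $j\geq 1$ and $i\in\supp\lambda_j$, since
$\gamma_i\notin\Z$, and $\gamma\geq\lambda_j$ by Lemma \ref{lipman}.
So the number is at least $m$. This proves one inclusion, and the
other is trivial if $m=s+1$.

Suppose that $m\leq s$, and that the minimum in (\ref{defm}) is
attained at $(i,j)$. Then $\lambda_j$ is the first characteristic
exponent whose $i$-th coordinate $\lambda_{j,i}$ is nonzero, and
$\lambda_{j,i}<1$. Thus $\lambda_{j,i}$ is a unit in $\OO$, by our
assumption on the characteristic. By the previous paragraph, every
exponent $\gamma$ with $0<\gamma_i<1$ satisfies
$\gamma\geq\lambda_j$. Take $u_i=1+t^{s+1-\nu_i}z$, and $u_l=1$ for
$l\neq i$. The binomial expansion expresses
$t^{-m}(\xi(\tau u)-\xi(\tau))$ as a power series in $z$ with
coefficients in $\OO$ tending to zero. Modulo $t$, only the linear
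term coming from $X^{\lambda_j}$ survives, and it is nonzero. We
conclude by Hensel's lemma.
\end{proof}

A coordinate $x_i$ which vanishes modulo $t^{s+1}$ can still
influence $y$, through a fractional power. To describe this, let
$\zeta\in R$ have characteristic exponents
$\lambda_1,\ldots,\lambda_g$, the first $h$ of which have support in
$I$, and put $\xi=\zeta_I$. If $h=g$, we put $B(\zeta)=\emptyset$.
Otherwise, let
\[\lambda=\lambda_{h+1},\qquad J=I\cup\supp\lambda,\qquad
\eta=\zeta_J,\]
and let $c_\zeta\in K^\times$ be the residue of the coefficient of
$X^\lambda$ in $\zeta$. Since $\supp\lambda\not\subset I$, the
morphism of tori
\[\pi_\zeta:\TT_\eta\to\TT_\xi\times\Gm,\qquad
\theta\mapsto(\theta|_{M_\xi},\theta^\lambda),\]
is surjective. We define
\begin{align*}
\Lambda(\zeta)&=\{(\nu'|_I,\pair{\nu'}\lambda)\mid\nu'\in N_\eta\}
\subset N_\xi\times\Z,\\
B(\zeta)&=\{\pair{\nu'}\lambda\mid\nu'\in N_\eta,\ \nu'|_I=\nu,\
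\nu'_i>s\mbox{ for }i\in J\setminus I\}.
\end{align*}
Thus $\Lambda(\zeta)$ is the image of $\pi_\zeta$ on cocharacters,
and $B(\zeta)$ is a set of positive integers, which is empty unless
$\nu\in N_\xi$.

\begin{lemma}\label{fiber}
Let $x\in(t\OO)^I$ have order vector $\nu$, and put $x_i=0$ for
$i\notin I$. For $y\in\OO$, the jet of $(x,y)$ is liftable if and
only if there exist $\xi\in R_I$ and $\tau\in\TT_\xi(F)$ above $x$
such that $b=v(y-\xi(\tau))$ satisfies one of the following
conditions:
\begin{itemize}
\item[(a)] $b\geq m(\xi)$;
\item[(b)] $b<m(\xi)$, and for some $\zeta\in R$ with $\zeta_I=\xi$
we have $b\in B(\zeta)$ and
\[\bigl(\ac\tau,\ \ac(y-\xi(\tau))/c_\zeta\bigr)\in
\pi_\zeta(\TT_\eta(K)).\]
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that the jet lifts to an arc. By Lemma \ref{arcs}, this arc
comes from a set $I'\supset I$, a root $\zeta_{I'}$ with
$\zeta\in R$, and a point $\tau'$ whose order vector $\nu'$ extends
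$\nu$, with $\nu'_i>s$ for $i\in I'\setminus I$. Put $\xi=\zeta_I$.
The restriction of $\tau'$ to $M_\xi$ is of the form $\tau u$, with
$\tau$ above $x$ and $u\in U$.

Consider an exponent $\gamma$ of $\zeta_{I'}-\xi$. It has a nonzero
coordinate outside $I$. If $\gamma\in M_h$, this coordinate is an
integer, so that $v(\tau'^\gamma)>s$. If $\gamma\notin M_h$, then
$h<g$ and $\gamma\geq\lambda$ by Lemma \ref{lipman}, which forces
$J\subset I'$. If there is no exponent of the second kind, then
$y\equiv\xi(\tau u)$ modulo $t^{s+1}$, and (a) holds by Lemma
\ref{ball}. Otherwise
\begin{equation}\label{expand}
\zeta_{I'}(\tau')\equiv\xi(\tau u)+w\,\tau'^\lambda\pmod{t^{s+1}},
\end{equation}
where $w$ is a unit with residue $c_\zeta$. Now Lemma \ref{ball}
gives (a) if $\pair{\nu'}\lambda\geq m(\xi)$. If
$\pair{\nu'}\lambda<m(\xi)$, it gives $b=\pair{\nu'}\lambda$, and
the restrictions of $\nu'$ and $\ac\tau'$ to $M_\eta$ show that (b)
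holds.

Conversely, (a) implies liftability by Lemmas \ref{arcs} and
\ref{ball}. Assume (b), and let $\nu'\in N_\eta$ and
$\theta\in\TT_\eta(K)$ witness its two requirements. For
$i\in J\setminus I$, choose $x'_i$ with valuation $\nu'_i$ and
angular component $\theta^{e_i}$, and put $x'_i=x_i$ for $i\in I$.
By (*), there is a point $\tau'\in\TT_\eta(F)$ above $x'$ with
angular component $\theta$, and its restriction to $M_\xi$ is
$\tau$. Since $b\leq s$, formula (\ref{expand}), with $I'=J$ and
$u=1$, shows that $\eta(\tau')\equiv y$ modulo $t^{b+1}$.

Pick $i\in J\setminus I$. As $b\leq s<\nu'_i$, the $i$-th coordinate
of $\lambda$ lies strictly between $0$ and $1$, so it is a unit in
$\OO$. Put $u'_i=1+tz$, and $u'_l=1$ for the other $l\in J$. An
exponent $\gamma$ of $\eta$ with $\gamma_i>0$ satisfies
$\pair{\nu'}\gamma>s$ or $\gamma\geq\lambda$. Hence
$t^{-b-1}(\eta(\tau'u')-\eta(\tau'))$ reduces modulo $t$ to a
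nonzero scalar multiple of $z$. By Hensel's lemma,
$\eta(\tau'u')=y$ for some $z\in\OO$. The corresponding arc lifts
the jet.
\end{proof}

It remains to see how the sets in Lemma \ref{fiber} overlap. For
$\xi,\xi'\in R_I$, we write $\xi\sim\xi'$ if all exponents of
$\xi-\xi'$ have weight at least $m(\xi)$.

\begin{lemma}\label{cluster}
If $\xi\sim\xi'$, then $m(\xi)=m(\xi')$, and $\xi$ and $\xi'$ have
the same characteristic exponents of weight less than $m(\xi)$. In
particular, $\sim$ is an equivalence relation.
\end{lemma}

\begin{proof}
For each $a\in\Z^I$, the series $\xi-a*\xi$ and $\xi'-a*\xi'$ have
the same terms of weight less than $m(\xi)$. This gives the
assertion on characteristic exponents. Since $\nu_i\leq s$, a
characteristic exponent of weight at least $m(\xi)$, of either root,
only contributes numbers greater than $m(\xi)$ to (\ref{defm}).
Therefore $m(\xi')=m(\xi)$.
\end{proof}

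We call the equivalence classes \emph{clusters}; they are permuted
by $\Z^I$. For a cluster $C$, let $m(C)$ be the common value of
$m(\xi)$, $\xi\in C$, and let $\xi_C$ be the sum of the terms of
weight less than $m(C)$ in any $\xi\in C$. Let $M_C$ be generated by
$\Z^I$ and the characteristic exponents of weight less than $m(C)$,
with dual lattice $N_C$ and torus $\TT_C=\Hom(M_C,\Gm)$. By Lemma
\ref{lipman}, $M_C$ is also generated by $\Z^I$ and the exponents of
$\xi_C$, so $N_C$ is the stabilizer of $C$. For a cluster $C$, a
root $\xi\in R_I$ and an integer $b<m(\xi)$, we put
\begin{align*}
W_C&=\bigcup_{\xi\in C,\ \nu\in N_\xi}
\mathrm{im}\bigl(\TT_\xi(K)\to\TT_C(K)\bigr),\\
W_{\xi,b}&=\bigcup_{\zeta_I=\xi,\ b\in B(\zeta)}
(1,c_\zeta)\cdot\pi_\zeta(\TT_\eta(K))\ \subset\
\TT_\xi(K)\times K^\times.
\end{align*}

\begin{prop}\label{partition}
Put $r=s|I|-|\nu|$. The set of liftable jets of type $(I,\nu)$ is in
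bijection with
\[\coprod_C\ W_C\times K^{r+s+1-m(C)}\quad\sqcup\quad
\coprod_\xi\ \coprod_{b<m(\xi)}W_{\xi,b}\times K^{r+s-b},\]
where $C$ runs over representatives of the $\Z^I$-orbits of
clusters, $\xi$ runs over representatives of the $\Z^I$-orbits in
$R_I$, and terms with empty $W$ are omitted.
\end{prop}

\begin{proof}
Choose a representative $x$ of each class modulo $t^{s+1}$ in
$(t\OO)^I$ with order vector $\nu$. The classes with a given angular
component are parametrized by $K^r$. Fix $x$, choose $F'$ and
$\tilde\tau$ as in the proof of Lemma \ref{arcs}, and put
$y_\xi=\xi(\tilde\tau)$ for $\xi\in R_I$. Then
$v(y_\xi-y_{\xi'})=\pair\nu{\mu(\xi,\xi')}$. By Lemma \ref{cluster},
two of the balls
\[\Delta_\xi=\{y\in F'\mid v(y-y_\xi)\geq m(\xi)\}\]
are equal if the roots are equivalent, and disjoint otherwise.

Next, suppose that $b<m(\xi)$ lies in $B(\zeta)$, with
$\zeta_I=\xi$, and let $\xi'=\zeta'_I$ differ from $\xi$. The
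exponent $\mu=\mu(\zeta,\zeta')$ has support in $I$. By Lemma
\ref{lipman} it is comparable with $\lambda$, whose support is not
contained in $I$. So $\mu<\lambda$, and $\pair\nu\mu<b$. It follows
that $y_\xi$ is strictly closer than any other $y_{\xi'}$ to the
points of the sphere
\[\Sigma_{\xi,b}=\{y\in F'\mid v(y-y_\xi)=b\}.\]
Hence these spheres are pairwise disjoint. Clearly $\Sigma_{\xi,b}$
does not meet $\Delta_\xi$. If it met $\Delta_{\xi'}$, we would have
$\pair\nu\mu\geq m(\xi')$, so $\xi'\sim\xi$, and
$m(\xi')=m(\xi)>b>\pair\nu\mu$, a contradiction. So the spheres are
disjoint from all the balls.

For a lattice $M$ as in (*), any point of $\Hom(M,F^\times)$ above
$x$ is of the form
$\gamma\mapsto\omega^{n\pair a\gamma}\tilde\tau^\gamma$, with
$a\in\Z^I$ unique modulo the dual of $M$. Moreover, the conditions
of Lemma \ref{fiber} are unchanged if we apply an element of $\Z^I$
to $\zeta$ and $\xi$, and twist $\tau$ by its opposite. So we may
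restrict (a) to the roots in our chosen clusters, and (b) to our
chosen roots.

The values $y$ satisfying (a) then form the union of the balls
$\xi_C(\rho)+t^{m(C)}\OO$, where $\rho\in\TT_C(F)$ lies above $x$
and extends to $\TT_\xi(F)$ for some $\xi\in C$. By (*), such points
$\rho$ correspond to the elements of $W_C$ above $\ac x$. If $\rho$
is the twist of $\tilde\tau$ by $a$, its ball is
$\OO\cap\Delta_{a*\xi}$. Since $N_C$ is the stabilizer of $C$,
distinct pairs $(C,\rho)$ give distinct clusters $a*C$, hence
disjoint balls. The classes modulo $t^{s+1}$ in such a ball are
parametrized by $K^{s+1-m(C)}$.

In the same way, distinct triples $(\xi,\tau,b)$ in (b) give
distinct spheres $\Sigma_{a*\xi,b}$. By (*), $\tau$ is determined by
$\ac\tau$, and (b) says that $(\ac\tau,\ac(y-\xi(\tau)))$ lies in
$W_{\xi,b}$. Once this pair is fixed, the classes of $y$ are
parametrized by $K^{s-b}$. Letting $x$ vary completes the proof.
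\end{proof}

\section{Computation of the series}\label{comput}
We return to a quasi-ordinary germ $S$ over $k$. For $s$, $I$ and
$\nu$ as in Section \ref{jets}, let $\delta_C$ and $\delta_{\xi,b}$
be the densities of
\[\bigcup_{\xi\in C,\ \nu\in N_\xi}N_\xi\ \subset\ N_C
\qquad\mbox{and}\qquad
\bigcup_{\zeta_I=\xi,\ b\in B(\zeta)}\Lambda(\zeta)\ \subset\
N_\xi\times\Z,\]
respectively. For $I=\emptyset$ there is exactly one vector $\nu$,
and $R_I=\{0\}$.

\begin{theorem}\label{main}
Let $S$ be a quasi-ordinary hypersurface germ over $k$, not
necessarily irreducible. The coefficient of $T^s$ in $P_{arith}(T)$
is
\[\sum_{I}\ \sum_{\nu\in\{1,\ldots,s\}^I}
(\LL-1)^{|I|}\,\LL^{s|I|-|\nu|}\,E(s,I,\nu),\]
where $I$ runs over the subsets of $\{1,\ldots,d\}$, and
\[E(s,I,\nu)=\sum_C\delta_C\,\LL^{s+1-m(C)}
+(\LL-1)\sum_\xi\sum_{b<m(\xi)}\delta_{\xi,b}\,\LL^{s-b}.\]
Here $C$ and $\xi$ run over representatives of the orbits, and terms
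of density zero are omitted. The coefficient of $T^s$ in
$P_{geom}(T)$ is obtained by replacing each nonzero density by $1$.

In particular, both series are determined by the contact exponents
of the roots and by the distribution of the roots among the
irreducible components.
\end{theorem}

\begin{proof}
Apply Proposition \ref{partition} to $\OO=K[[t]]$, with
$K\supset k$, taking polynomials of degree at most $s$ as
representatives. The bijections constructed there are then given by
\begin{align*}
(\theta,u,z)&\mapsto
\bigl(x(t^\nu\theta u),\ \xi_C(t^\nu\theta u)+t^{m(C)}z\bigr),\\
((\theta,\alpha),u,z)&\mapsto
\bigl(x(t^\nu\theta u),\ \xi(t^\nu\theta u)+t^b(\alpha+tz)\bigr),
\end{align*}
modulo $t^{s+1}$. Here $t^\nu$ is the point
$\gamma\mapsto t^{\pair\nu\gamma}$, each $u_i\in 1+tK[t]$ has degree
at most $s-\nu_i$, and $z\in K[t]$ has degree less than $s+1-m(C)$,
resp.\ $s-b$. Only finitely many terms of the roots matter modulo
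$t^{s+1}$. So these maps are restrictions of morphisms over $k$,
independent of $K$, from the product of a torus and an affine space.
This gives a formula $\varphi_s$ which defines $\JJ_s(K)$ for all
$K$.

If $K=k$, each nonempty set $W_C$ or $W_{\xi,b}$ is the whole torus.
The morphisms are therefore injective, with disjoint images. In
characteristic zero, an injective morphism is a piecewise
isomorphism onto its image, and the formula for $P_{geom}$ follows.

For the arithmetic series, note that $(1,c_\zeta)$ lies in
$\pi_\zeta(\TT_\eta(k))$, so it can be dropped from the definition
of $W_{\xi,b}$. By Lemma \ref{kummer}, the formulas defining $W_C$
and $W_{\xi,b}$ have classes $\delta_C(\LL-1)^{|I|}$ and
$\delta_{\xi,b}(\LL-1)^{|I|+1}$. We conclude by property (1) of
$\chi_c$.

Finally, the contact exponents and the orbits in $R$ determine the
characteristic exponents, the sets $R_I$ with their orbits and
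contact exponents, and the clusters. Two clusters are conjugate if
and only if they meet a common orbit in $R_I$. So these data
determine every term of the formula.
\end{proof}

The densities need not be reciprocals of integers. For
$(Y^2-X_1^3X_2^2)(Y^2-X_1^4X_2^3)$, with $s=2$, $I=\{1,2\}$ and
$\nu=(2,2)$, the four roots form one cluster, and $\delta_C=3/4$ is
the density of $(2\Z\times\Z)\cup(\Z\times 2\Z)$ in $\Z^2$.

The formula also locates the poles. Let $\mathcal A$ be the
arrangement of hyperplanes in $\R^{d+2}$, with coordinates
$(s,\nu,b)$, on which two distinct linear forms from the list
\[0,\quad s,\quad b,\quad\nu_i,\quad\pair\nu\mu,\quad
s-\nu_i+\pair\nu\mu\]
agree. Here $1\leq i\leq d$, and $\mu$ runs over the contact
exponents.

\begin{corollary}\label{poles}
Both series are quotients of an element of $\Q[\LL,T]$ by a product
of factors
\[1-\LL^{(d+1)s-|\nu|-b}\,T^s,\]
where $(s,\nu,b)$ is a nonzero integer point on a one-dimensional
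intersection of hyperplanes of $\mathcal A$, with
$0\leq\nu_i\leq s$ and $0\leq b\leq s$.
\end{corollary}

\begin{proof}
Fix $I$, extend $\nu$ by $\nu_i=s$ for $i\notin I$, and put
$b=m(C)-1$ in the terms indexed by a cluster. Up to a density and a
power of $\LL-1$, every term of the series is then
$\LL^{(d+1)s-|\nu|-b}T^s$.

The partition into clusters, the value of $m$, and the conditions
$\nu\in N_\xi$ and $b<m(\xi)$ are described by finitely many
congruences and by inequalities parallel to hyperplanes of
$\mathcal A$. So is the condition $b\in B(\zeta)$. Indeed, if $s$
and $\nu$ are fixed modulo $n$, it says that $b-\pair\nu\lambda$
lies in a fixed subset of $\frac1n\N$. This subset is stable under
adding $n$ times the $i$-th coordinate of $\lambda$, for
$i\in J\setminus I$, so it is a finite union of arithmetic
progressions.

Each series is therefore a finite $\Q[\LL]$-linear combination of
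sums of our monomial over the points of a translated lattice in a
rational polyhedron, whose recession cone is a closed cell of
$\mathcal A$ contained in $\{0\leq\nu_i\leq s,\ 0\leq b\leq s\}$.
The generating function of such a set of points is rational, and its
denominator is a product of factors $1-z^u$, for integer vectors $u$
on the edges of the recession cone (see \cite[Chapter VIII]{Bar}).
Each such $u$ has a positive $s$-coordinate, so we may substitute
our monomial.
\end{proof}

Suppose now that $R$ is a single orbit, with characteristic
exponents $\lambda_1<\cdots<\lambda_g$, and put
$n_l=[M_l:M_{l-1}]$. For $I\subset\{1,\ldots,d\}$, let $h$ be the
number of exponents $\lambda_l$ with support in $I$. The objects
$N_\xi$, $m(\xi)$, $B(\zeta)$ and $\Lambda(\zeta)$ no longer depend
on the root, and we denote them by $N_I$, $m$, $B$ and $\Lambda_I$.
Let $j$ be the number of $l\leq h$ with $\pair\nu{\lambda_l}<m$. Let
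$A_I$ be the finite group $(N_I\times\Z)/\Lambda_I$ if $h<g$, and
the trivial group if $h=g$.

\begin{corollary}\label{irred}
If $S$ is irreducible, then $P_{arith}(T)$ equals
\[\sum_{s,I,\nu}(\LL-1)^{|I|}\,\LL^{s|I|-|\nu|}
\Biggl(\frac{\LL^{s+1-m}}{n_{j+1}\cdots n_h}
+\frac{\LL-1}{|A_I|}\sum_{b\in B,\ b<m}\LL^{s-b}\Biggr)T^s,\]
where $s\geq 0$, $I\subset\{1,\ldots,d\}$ and
$\nu\in N_I\cap\{1,\ldots,s\}^I$. Omitting the two denominators
gives $P_{geom}(T)$.
\end{corollary}

\begin{proof}
There is one orbit in $R_I$, and one orbit of clusters. All
densities vanish if $\nu\notin N_I$. Otherwise
$\delta_C^{-1}=[M_\xi:M_C]=n_{j+1}\cdots n_h$, and
$\delta_{\xi,b}^{-1}=|A_I|$ for $b\in B$.
\end{proof}

\begin{corollary}\label{padic}
Let $\OO$ be a complete discrete valuation ring, of any
characteristic, whose residue field $\F_q$ has characteristic $p>n$,
with $q\equiv 1$ modulo $n$. Let $R$ be a system of roots over
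$\OO$, and let $a_s$ be the number of reductions of arcs modulo
$t^{s+1}$. Then $\sum a_sT^s$ is rational. If $R$ is a single orbit,
this series is obtained from the formula in Corollary \ref{irred} by
replacing $\LL$ by $q$, and $|A_I|$ by $|A_I/(q-1)A_I|$.
\end{corollary}

\begin{proof}
We count the points in Proposition \ref{partition}. The sets $W_C$
and $W_{\xi,b}$ are constant on the pieces used in the proof of
Corollary \ref{poles}, so that proof gives rationality.

Let $R$ be a single orbit, and $\nu\in N_I$. Then $W_C$ is a
subgroup of $\TT_C(\F_q)$ with quotient
$(N_C/N_\xi)\otimes\F_q^\times$. This quotient has order
$n_{j+1}\cdots n_h$, because $n$ kills $N_C/N_\xi$ and divides
$q-1$. If $\zeta$ and $a*\zeta$ have the same restriction $\xi$,
then $(1,c_{a*\zeta}/c_\zeta)$ is the image under $\pi_\zeta$ of the
point $\gamma\mapsto\omega^{n\pair a\gamma}$. Hence, for $b\in B$,
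the set $W_{\xi,b}$ is a single coset of a subgroup with quotient
$A_I\otimes\F_q^\times$.
\end{proof}

\section{Comparison of the two series}\label{compare}
By Theorem \ref{main}, each coefficient of $P_{geom}-P_{arith}$ is a
sum of terms $(1-\delta)(\LL-1)^\alpha\LL^\beta$, with
$0<\delta\leq 1$. Evaluating these polynomials at $\LL=2$, we see
that the two series agree if and only if every nonzero density
equals $1$. For irreducible germs this is very restrictive.

\begin{theorem}\label{equal}
Let $S$ be an irreducible quasi-ordinary hypersurface germ of
dimension $d$. Then $P_{geom}=P_{arith}$ if and only if $S$ is
isomorphic to the germ $Y^e=X_1\cdots X_c$ in $(d+1)$-space, for
some integers with $1\leq c\leq\min(e,d)$.
\end{theorem}

\begin{proof}
If $g=0$, then $S$ is smooth and the series agree; smooth germs are
the case $c=1$. So assume that $g\geq 1$, and that the series agree.
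Take $I=\{1,\ldots,d\}$, $s=n$ and $\nu=(n,\ldots,n)\in N_I$. Then
$m=1+\min(n,n|\lambda_1|)$. By Corollary \ref{irred} we must have
$j=g$, that is, $n|\lambda_g|<m$. Since $n|\lambda_g|$ is an
integer, this gives $g=1$ and $|\lambda_1|\leq 1$. Put $e=n_1$, and
write $\lambda_1=(a_1,\ldots,a_d)/e$. The $a_i$ are integers smaller
than $e$, because $\lambda_1\notin\Z^d$.

Suppose that $a_i>0$, and let $I$ be the complement of $\{i\}$. Then
$h=0$ and $m=s+1$. The dual of $M_1$ has index $e$ in $\Z^d$, and
the map $\nu'\mapsto(\nu'|_I,\pair{\nu'}{\lambda_1})$ has
determinant $\pm a_i/e$. Hence $|A_I|=a_i$. Take $\nu'_l=e$ for
$l\in I$, $\nu'_i=er$ and $s=er-1$. For large $r$, the number
$b=a_ir+\sum_{l\in I}a_l$ lies in $B$ and is at most $s$. So the
density $1/a_i$ occurs, and $a_i=1$.

After renumbering the variables, $\lambda_1=(e_1+\cdots+e_c)/e$ with
$c\leq e$. The exponents in $M_1\cap\R_{\geq 0}^d$ are generated by
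$\lambda_1$ and the $e_i$, so a root $\zeta$ lies in the ring
$k[[X,X^{\lambda_1}]]$. By Lemma \ref{lipman}, it is the sum of an
element of $k[[X]]$ and a unit times $X^{\lambda_1}$. Thus $\zeta$
and the $X_i$ generate the maximal ideal of this ring, which is
therefore the local ring of $S$. So $S$ is isomorphic to
$Y^e=X_1\cdots X_c$.

Conversely, consider this germ, with $e\geq 2$ and $c\leq e$. If $I$
contains $\{1,\ldots,c\}$, then $B$ is empty and
$\pair\nu{\lambda_1}\leq cs/e\leq s$. Hence
$\pair\nu{\lambda_1}<m$, and $j=h$. If $I$ omits some $i\leq c$,
then $j=h=0$. Moreover $A_I$ is trivial, since the equation
$\nu'_1+\cdots+\nu'_c=eb$ can always be solved for $\nu'_i$. So all
denominators in Corollary \ref{irred} equal $1$.
\end{proof}

The case $c=d=2$ is an instance of Nicaise's theorem on toric
surfaces \cite{Nic}. His toric threefold with different series is
$Y^2=X_1X_2X_3$, the first singular germ of this form with $c>e$.
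For it, the term with $s=2$ and $\nu=(2,2,2)$ accounts for the
difference $\frac12(\LL-1)^3$ that he found between the coefficients
of $T^2$.

\medskip
\noindent\textit{Remark:} Irreducibility is needed in Theorem
\ref{equal}. The two series differ for the cusp $Y^2-X^3$, but they
agree for $Y(Y^2-X^3)$. Indeed, for this curve no spheres occur, and
every cluster is either a singleton or contains the root $0$.

\section{A counterexample}\label{counter}
Let $k=\C$. A root of an irreducible germ is \emph{normalized} if
the columns of the matrix with rows $\lambda_1,\ldots,\lambda_g$ are
lexicographically nonincreasing, and $\lambda_1$ is not of the form
$(\alpha,0,\ldots,0)$ with $\alpha<1$. By the work of Lipman and Gau
\cite{Lip}\cite{Gau}, every irreducible analytic quasi-ordinary
hypersurface germ has a normalized root in suitable coordinates, and
two germs have the same embedded topological type if and only if
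their normalized roots have the same characteristic exponents. So
Corollary \ref{irred} shows that $P_{arith}$ is a topological
invariant of such germs. For $d=1$ it is a complete invariant
\cite{DL}. This fails in dimension two.

\begin{prop}\label{example}
There exist two irreducible quasi-ordinary surface germs in $\C^3$
with the same geometric series and the same arithmetic series, but
with different embedded topological types.
\end{prop}

\begin{proof}
We first sum the series when all coordinates of $\lambda_1$ are at
least $1$; this is the case made explicit in \cite{Rond}. Then
$m=s+1$ throughout, and all elements of $B$ exceed $s$. For a proper
subset $I$ we have $h=0$, and together these subsets contribute
$\LL^{ds}-(\LL^s-1)^d$ to the coefficient of $T^s$. For the full
set, $j$ is the number of $l$ with $\pair\nu{\lambda_l}\leq s$, and
$\pair\nu{\lambda_l}\geq\max_i\nu_i$ for all $l$. Let $N$ be the
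dual of $M_g$, and put $\varepsilon_l=(n_{l+1}\cdots n_g)^{-1}$ and
$Z=\LL^dT$. Summing over $s$, we get
\begin{align*}
P_{arith}(T)={}&\sum_{s\geq 0}\bigl(\LL^{ds}-(\LL^s-1)^d\bigr)T^s\\
&+\frac{(\LL-1)^d}{1-Z}\sum_{\nu\in N\cap\Z_{>0}^d}\LL^{-|\nu|}
\Bigl(\varepsilon_0Z^{\max_i\nu_i}+\sum_{l=1}^g
(\varepsilon_l-\varepsilon_{l-1})Z^{\pair\nu{\lambda_l}}\Bigr).
\end{align*}
The geometric series is obtained by replacing every $\varepsilon_l$
by $1$, and depends only on $N$.

Now consider the germs with roots
\[X_1^{5/2}X_2^{3/2}+X_1^{17/4}X_2^{13/4}\qquad\mbox{and}\qquad
X_1^{5/2}X_2^{3/2}+X_1^{13/4}X_2^{17/4}.\]
In both cases the two displayed exponents are the characteristic
exponents, $n_1=n_2=2$, and
$N=\{\nu\in\Z^2\mid\nu_1+\nu_2\equiv 0\bmod 4\}$. So the geometric
series agree, and the arithmetic series can differ only in the sum
with $l=2$. Exchanging $\nu_1$ and $\nu_2$ preserves $N$ and
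$|\nu|$, and transforms this sum for one germ into that for the
other. Hence the arithmetic series agree too. Both roots are
normalized and their exponents differ, so the embedded topological
types are different.
\end{proof}

\end{document}
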